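\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\def\BF{{\mathbb{F}}}
\def\BK{{\mathbb{K}}}
\def\BL{{\mathbb{L}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CS{{\mathcal{S}}}
\def\oq{{\overline{q}}}
\def\bd{{\mathbf{d}}}
\def\br{{\mathbf{r}}}
\def\bs{{\boldsymbol{\varsigma}}}
\def\la{\lambda}
\def\wa{\widehat{a}}
\def\wU{\widehat{U}^\uparrow}
\def\tU{\widetilde{U}^\uparrow}
\def\tI{\widetilde{I}}
\def\oW{\overline{W}}
\def\oPsi{\overline{\Psi}}
\def\se{\mathsf{e}}
\def\sff{\mathsf{f}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The annihilator of the $K$--theory of parabolic sheaves}
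\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} constructed elements $W_{ij}^k$ in a completed half of the shifted quantum toroidal algebra, and proved that they annihilate the $K$--theory of moduli spaces of parabolic sheaves when $k>r_j$. We prove that there are no other relations: for every parabolic type, these elements generate the annihilator as a closed ideal. Hence his candidate for the deformed $W$--algebra acts faithfully. We also prove a PBW theorem for this quotient, show that any specialization of the framing parameters adds exactly one central relation, and compute the annihilator in the whole shifted quantum toroidal algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The Alday--Gaiotto--Tachikawa correspondence \cite{AGT} predicts that $W$--algebras act on the cohomology of moduli spaces of sheaves. Typically a much larger algebra acts first, through Hecke correspondences, and the $W$--algebra appears as a completed quotient of it. For framed sheaves on the plane, see \cite{MO,SV} in cohomology and \cite{W} in $K$--theory. For parabolic Laumon spaces, see \cite{BFFR}, which rests on the presentation of finite $W$--algebras as quotients of shifted Yangians \cite{BK}.

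Now consider sheaves on the plane with parabolic structure of type $\br=(r_1,\dots,r_n)$ along a line. The large algebra is the shifted quantum toroidal algebra $U$, which acts on the localized equivariant $K$--theory $K^\br$ of their moduli spaces \cite{FT}. No deformed $W$--algebra is available beforehand, and Negu\c{t} \cite{Par} proposed to extract one from this action. He constructed elements $W_{ij}^k$ in a completion $\wU$ of the top half of $U$, proved that:
\begin{equation}
\label{eqn:old}
W_{ij}^k \text{ acts by } 0 \text{ on } K^\br \text{ if } k>r_j
\end{equation}
and put forward the quotient by these elements as a candidate. In the case $r_1=\dots=r_n$, he related the candidate to the expected $W$--algebra in \cite{Rect}. Statement \eqref{eqn:old} bounds the annihilator of $K^\br$ from below, and to our knowledge it has remained open whether further relations hold. We show that none do.

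\begin{theorem}
\label{thm:main}
For all $n\geq 2$ and all $\br\neq 0$, the annihilator of $K^\br$ in $\wU$ is precisely the closed ideal $I$ generated by the elements $W_{ij}^k$ with $k>r_j$. In other words, $\wU/I$ acts faithfully on $K^\br$.
\end{theorem}

\noindent We also prove a PBW theorem for the quotient (Theorem \ref{thm:pbw}). It implies that the range $k>r_j$ in \eqref{eqn:old} is optimal. The center of the quotient is generated by the single element $Z=\psi^+_{1,0}\cdots\psi^+_{n,0}$ and its inverse (Corollary \ref{cor:center}).

Theorem \ref{thm:main} treats the framing parameters $u_1,\dots,u_r$ as indeterminates, where $r=r_1+\dots+r_n$. To specialize them one needs a lattice in $K^\br$ (Definition \ref{def:lattice}), such as the one coming from non-localized $K$--theory. It turns out that the annihilator only remembers the product $u_1\cdots u_r$, however degenerate the specialization is. Let $\BF=\BQ(q,\oq^{1/n})$ be the ground field of $U$.

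\begin{theorem}
\label{thm:special}
Let $L\subset K^\br$ be a lattice, and let $\phi:\BF[u_1^{\pm1},\dots,u_r^{\pm1}]\to\BL$ be any homomorphism of $\BF$--algebras to a field. Let $c\in\BL$ be the scalar by which $Z$ acts on $L_\phi=L\otimes_\phi\BL$. Then the annihilator of $L_\phi$ in $\wU_\BL$ is the closed ideal generated by $Z-c$ and the elements $W_{ij}^k$ with $k>r_j$.
\end{theorem}

\noindent This is an analogue of the theorems of Duflo \cite[8.4.3]{D} and Chari \cite{C} on annihilators of Verma modules. Finally, we remove the restriction to the top half. The $W_{ij}^k$ are coefficients of a series in $y^{-1}$, which has a companion series in $y$ with coefficients $\oW_{ij}^k$. The latter are $0$ for $k>r_j$.

\begin{theorem}
\label{thm:whole}
Assume that all $r_i\geq1$. The annihilator of $K^\br$ in the completion $\widetilde{U}$ of the whole algebra $U$ is the closed ideal generated by:
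\begin{equation}
\label{eqn:whole}
W_{ij}^k-\oW_{ij}^k \quad (i,j,k\in\BZ) \qquad\text{and}\qquad \psi_{i,0}^+\psi_{i,0}^--1 \quad (1\leq i\leq n)
\end{equation}
\end{theorem}

\subsection{} The proof of Theorem \ref{thm:main} has two steps. The first is a triangularity argument, which shows that $I$ is the common annihilator of a family of modules $K_{t,v}$ with arbitrary lowest weights. This does not suffice, because the lowest weight of $K^\br$ satisfies $n$ additional equations. These equations do extend to relations if one allows arbitrary infinite sums (Corollary \ref{cor:sharp}), so the proof must use the boundedness condition in the definition of $\wU$. This is the second step. We show that $\wU$ acts on tautological classes by residue formulas which converge and do not involve the lowest weight. An element which annihilates one member of the family therefore annihilates all members with the same value of $Z$.

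Several ingredients come from earlier work. Residue formulas for Hecke operators on tautological classes appear throughout Negu\c{t}'s papers, e.g.\ \cite{W,Aff}, and they were used in \cite{MMSV} to construct Fock representations in cohomology. The role of the unit class as a Whittaker vector goes back to \cite{BF}. Proposition \ref{prop:words} is a cyclic analogue of the bases of \cite{T}. Proposition \ref{prop:basis} is a Verma-type statement, for which see \cite{W} when $n=1$, and \cite{Aff,Sh} when $\br=(1,\dots,1)$. We note that $q$ and $\oq$ remain indeterminates throughout, and that we do not compare $\wU/I$ with any other definition of a $W$--algebra.

\section{The shifted quantum toroidal algebra}

\subsection{} We follow the conventions of \cite{Par}. Fix $n\geq2$ and integers $r_1,\dots,r_n\geq0$ with sum $r>0$. Put $r_{i+n}=r_i$, and define $\sigma_i$ by $\sigma_0=0$ and $\sigma_i-\sigma_{i-1}=r_i$. Every variable has a color in $\BZ$, and $z$ of color $i$ is identified with $z\oq^2$ of color $i-n$. For $z$ of color $i$ and $w$ of color $j$, let:
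$$
\zeta\left(\frac zw\right)=\frac{zq-wq^{-1}}{z-w}\ \text{ if } j=i,\qquad
\zeta\left(\frac zw\right)=\frac{z-w}{zq-wq^{-1}}\ \text{ if } j=i+1
$$
and $\zeta(z/w)=1$ if $j\not\equiv i,i+1$ modulo $n$.

The shuffle algebra $\CS$ consists of rational functions over $\BF$ which are symmetric in the variables of each color $1,\dots,n$. It is generated by the Laurent monomials in one variable, under the product $R*R'$ obtained by summing $R(z)R'(z')\prod\zeta(z/z')$ over all shuffles of the variables. The \textbf{horizontal degree} $\bd\in\BZ_{\geq0}^n$ counts the variables of each color, and the \textbf{vertical degree} is the homogeneous degree. Multiplication by a power sum in the variables of one color is a derivation, so $\CS_\bd$ is closed under multiplication by color-symmetric Laurent polynomials.

For $s<i$, define the arc $[s;i)=\bs^s+\dots+\bs^{i-1}$, where $\bs^a\in\BZ^n$ is the basis vector indexed by $a$ modulo $n$. By \cite{Tor}, the algebra $\CS$ contains:
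$$
A_{[s;i),k}=\Sym\left[\frac{z_s^k}{\prod_{a=s}^{i-2}\left(1-\frac{q^2z_a}{z_{a+1}}\right)}\prod_{s\leq a<b<i}\zeta\left(\frac{z_b}{z_a}\right)\right]
$$
for all $k\in\BZ$, where $z_a$ has color $a$. Let $\CS^\uparrow\subset\CS$ be the subalgebra of functions which tend to $0$ whenever a non-empty set of variables is rescaled by a factor tending to $0$. It is closed under multiplication by color-symmetric polynomials, and it contains $A_{[s;i),k}$ for $k\geq1$.

A \textbf{letter} is a triple $(s,i,k)$ with $1\leq s\leq n$, $i>s$ and $k\geq1$. Its degree is $([s;i),k)$, and we call it \textbf{short} if $k\leq r_s$. Fix a total order on letters in which the short ones come first. A \textbf{word} is a finite non-decreasing sequence of letters, and it is called short if all its letters are. Let $A_w$ denote the shuffle product of the elements $A_{[s;i),k}$ along the word $w$. We will use the following consequence of the slope decomposition of $\CS$.

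\begin{theorem}[{\cite[Section 3]{Tor}; see also the proof of \cite[Proposition 2.8]{Par}}]
\label{thm:dim}
The dimension of $\CS^\uparrow$ in degree $(\bd,k)$ is the number of words of degree $(\bd,k)$.
\end{theorem}

\begin{proposition}
\label{prop:words}
The elements $A_w$ form a basis of $\CS^\uparrow$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:dim}, it suffices to prove linear independence in each degree. The $A_w$ are regular at $q=1$, so a linear relation can be rescaled to give a non-trivial relation at $q=1$. There $\zeta=1$, and $A_w$ becomes a non-zero multiple of:
$$
\Sym\prod_{(s,i,k)\in w}\frac{z_s^k}{\left(1-\frac{z_s}{z_{s+1}}\right)\cdots\left(1-\frac{z_{i-2}}{z_{i-1}}\right)}
$$
with separate variables for each letter. Each summand comes from a division of the variables into strings $(z_s,\dots,z_{i-1})$. Its denominator has one factor for each link, meaning a pair of consecutive entries of a string.

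Among the words occurring in the relation, take one with the fewest letters, and fix a corresponding division into strings. Let $\Lambda$ be the subspace where the entries of each string are equal, with common values $y_1,\dots,y_p$. As $\oq$ is not a root of unity, a factor $1-z/z'$, with $z$ of color $a$ and $z'$ of color $a+1$, vanishes on $\Lambda$ only if $(z,z')$ is one of our links. Multiply the relation by the factors of our links and restrict to $\Lambda$. Only summands containing all our links survive, and by minimality they have precisely our strings. Thus only words with the chosen multiset of arcs contribute. Each contributes a non-zero multiple of its monomial $y_1^{k_1}\cdots y_p^{k_p}$, symmetrized over the strings with equal arcs. These symmetrized monomials are linearly independent, which is a contradiction.
\end{proof}

\subsection{} The shifted quantum toroidal algebra has a triangular decomposition:
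$$
U=U^+\otimes U^0\otimes U^-
$$
with an isomorphism $\CS\to U^+$, $R\mapsto R^+$, and an anti-isomorphism $\CS\to U^-$, $R\mapsto R^-$ \cite[Section 2]{Par}. In particular, the Serre relations are understood. The algebra $U^0$ is the polynomial ring in $\psi_{i,k}^\pm$ for $1\leq i\leq n$ and $k\geq0$, with the $\psi_{i,0}^\pm$ inverted. We abbreviate $\psi_{i,k}=\psi_{i,k}^+$, and set:
$$
\Psi_i(y)=\sum_{k\geq0}\psi_{i,k}\,y^{r_i-k},\qquad \oPsi_i(y)=(-1)^{r_i}q^{2\sigma_i}\sum_{k\geq0}\psi^-_{i,k}\,y^k
$$
Both series are extended to $i\in\BZ$ by the rule $\Psi_i(y)=q^r\oq^{-r_i}\Psi_{i-n}(y\oq^2)$. For $y$ of color $j$ we have:
\begin{equation}
\label{eqn:comm}
\Psi_j(y)R^+=\Big(R\prod_z\zeta(z/y)\Big)^+\Psi_j(y),\qquad
R^-\Psi_j(y)=\Psi_j(y)\Big(R\prod_z\zeta(z/y)\Big)^-
\end{equation}
where $z$ runs over the variables of $R$, and likewise for $\oPsi_j(y)$. We will not need the commutator of $U^+$ with $U^-$.

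Let $e_{[s;i),k}\in U^+$ and $f_{[s;i),k}\in U^-$ correspond to $A_{[s;i),k}$, normalized by powers of $\oq$ so that \eqref{eqn:chains} below holds. Shifting $s$ and $i$ by $n$ only rescales them. For a word $w$, let $e_w$ be the product of the $e$'s along $w$, and let $f_w$ be the product of the $f$'s in the reverse order. The top half of $U$ is:
$$
U^\uparrow=(\CS^\uparrow)^+\otimes H\otimes(\CS^\uparrow)^-,\qquad\text{where } H=\BF[\psi_{i,0}^{\pm1},\psi_{i,1},\psi_{i,2},\dots]_{1\leq i\leq n}
$$

\subsection{} Define the \textbf{level} of a product $e\,h\,f\in U^+\otimes U^0\otimes U^-$ to be the number of variables of $f$. Its horizontal degree is that of $e$ minus that of $f$. Let $\widetilde{U}$ and $\tU$ be the completions of $U$ and $U^\uparrow$ with respect to the level. Their elements are sums with finitely many terms of each level. Let:
$$
\wU\subset\tU
$$
consist of the sums in which, for each horizontal degree, the vertical degrees of $e$ and $f$ are bounded above. We place no restriction on the factors $h$.\footnote{This space contains the completion of \cite[Subsection 2.11]{Par}. The vertical grading of $U^-$ is shifted there, but for a fixed horizontal degree the shift is bounded once the vertical degree of $e$ is. Theorems \ref{thm:main} and \ref{thm:special} pass at once to any subspace which contains the products \eqref{eqn:products}.} We give $\wU$ the subspace topology. A subscript $\BL$ means that scalars are extended to $\BL$ before completing.

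By the \textbf{closed ideal} generated by a set of elements $X$, we mean the closure of the span of the products:
\begin{equation}
\label{eqn:products}
e\,h\,X\,h'f
\end{equation}
where $e$, $f$ and $h,h'$ run over the positive, negative and Cartan factors of the algebra in question. These products are computed using \eqref{eqn:comm} alone. Every closed two-sided ideal containing the $X$'s contains this space, and in our theorems the space turns out to be an annihilator. So the terminology is consistent with the usual one, and we never have to multiply two infinite sums.

\subsection{} For $s<i$ and $s<j$, consider the series:
$$
E_{is}(y)=-\sum_{k\geq1}e_{[s;i),k}\,y^{-k},\qquad F_{sj}(y)=-\sum_{k\geq1}f_{[s;j),k}\,y^{-k}
$$
and let $E_{ss}=F_{ss}=1$. Negu\c{t}'s elements are defined by:
\begin{equation}
\label{eqn:w}
W_{ij}(y)=\sum_{k\in\BZ}W_{ij}^k\,y^{r_j-k}=\sum_{s\leq\min(i,j)}\gamma_s\,G_s\big(yq^{2(s-j)}\big)
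\end{equation}
where:
$$
G_s(y)=E_{is}(y)\Psi_s(y)F_{sj}(y),\qquad \gamma_s=(-1)^{j-s+r_s}q^{2\sigma_j-2\sigma_s+j-s}
$$
This is the form used in the proof in \cite[Subsection 4.6]{Par}. The expanded formula in Subsection 2.11 of that paper omits the signs carried by the series, so we will recheck \eqref{eqn:old} in Proposition \ref{prop:vanish}. The elements $\oW_{ij}^k\in\widetilde{U}$ are defined by the same formula, with the three series replaced by $\sum_{k\geq0}e_{[s;i),-k}\,y^k$, by $\oPsi_s(y)$, and by $\sum_{k\geq0}f_{[s;j),-k}\,y^k$.

The $s$--th summand of $W_{ij}^k$ has level $j-s$, and it is a combination of the products $e_{[s;i),a}\psi_{s,b}f_{[s;j),c}$ with $a+b+c=k+r_s-r_j$. Hence $W_{ij}^k\in\wU$, and by \eqref{eqn:comm} so are the products \eqref{eqn:products} with $X=W_{ij}^k$. Up to a non-zero scalar, the summand of lowest level is:
\begin{equation}
\label{eqn:lead}
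\sum_{b=0}^{k-1}e_{[j;i),k-b}\,\psi_{j,b}\ \ (i>j),\qquad
\psi_{j,k}\ \ (i=j),\qquad
\sum_{b=0}^{k'-1}\psi_{i,b}\,f_{[i;j),k'-b}\ \ (i<j)
\end{equation}
where $k'=k+r_i-r_j$. Let $\tI\subset\tU$ be the closed ideal generated by the $W_{ij}^k$ with $k>r_j$. Then $I=\tI\cap\wU$.

\begin{definition}
A \textbf{normal sum} is an element $\sum e_w\,h_{ww'}\,f_{w'}\in\tU$, where $w,w'$ run over short words and the coefficients $h_{ww'}$ lie in:
$$
H^\circ=\BF[\psi_{i,0}^{\pm1},\psi_{i,1},\dots,\psi_{i,r_i}]_{1\leq i\leq n}
$$
\end{definition}

\begin{proposition}
\label{prop:normal}
Every element of $\tU$ is congruent to a normal sum modulo $\tI$.
\end{proposition}

\begin{proof}
We show that any $e\,h\,f$ of level $\ell$ is a finite normal sum of level $\ell$, modulo terms of higher level and products \eqref{eqn:products} which start in level $\ell$. The Proposition then follows by treating the levels in turn.

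Use induction on the sum of the vertical degrees of $e$ and $f$. By Proposition \ref{prop:words}, we may take $e=e_w$ and $f=f_{w'}$. If $w$ is not short, then $e=e'e_{[j;i),k}$ with $k>r_j$. Subtract a suitable multiple of $e'\,W_{ij}^k\,\psi_{j,0}^{-1}hf$. By \eqref{eqn:lead}, what remains in level $\ell$ is a combination of the elements:
$$
e'e_{[j;i),k-b}\cdot\psi_{j,b}\psi_{j,0}^{-1}h\cdot f,\qquad b>0
$$
to which the induction hypothesis applies. If $w'$ is not short, then $f=f_{[i;j),c}f'$ with $c>r_i$, and we use $e\,h\psi_{i,0}^{-1}\,W_{ij}^{c+r_j-r_i}f'$ in the same way. If both words are short, the products $e\,h'\,W_{jj}^k\,f$ remove every monomial of $h$ which involves some $\psi_{j,k}$ with $k>r_j$.
\end{proof}

\section{Moduli spaces of parabolic sheaves}

\subsection{} The space $K^\br=\bigoplus_\bd K_\bd$ is the localized equivariant $K$--theory of the moduli spaces of framed parabolic sheaves of type $\br$, which we consider over $\BF(u_1,\dots,u_r)$. We only need its description in terms of torus fixed points \cite[Subsection 3.8]{Par}. These are indexed by $r$--tuples of partitions $\la=(\la^1,\dots,\la^r)$. The basis $|\la\rangle$ is normalized so that the coefficients of a class are its restrictions to the fixed points. Thus the unit class is:
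$$
1_\bd=\sum_{\la\vdash\bd}|\la\rangle
$$
and we put $1_\bd=0$ if $\bd$ has a negative entry.

Write $\wa=i$ if $\sigma_{i-1}<a\leq\sigma_i$. The box of $\la^a$ in column $m\geq0$ and row $m'\geq0$ is identified with its weight $\chi=v_aq^{2m}$, of color $\wa+m'$. The notation $\la\vdash\bd$ means that $\la$ has $d_i$ boxes of color $i$ modulo $n$. The algebra $H$ acts diagonally, and we write $g(\la)$ for the eigenvalues of $g\in H$. They are given by expanding at $y=\infty$ the rational functions:
\begin{equation}
\label{eqn:eigen}
\Psi_i(y)|_\la=t_i\prod_{\wa=i}(y-v_a)\prod_{\chi\in\la}\zeta\left(\frac\chi y\right),\qquad 1\leq i\leq n
\end{equation}
and $\oPsi_i(y)$ acts by the expansion of the same function at $y=0$. Here:
\begin{equation}
\label{eqn:tv}
v_a=u_a^2,\qquad t_i=q^{\sigma_i}\prod_{\wa=i}u_a^{-1}
\end{equation}
The product \eqref{eqn:eigen} telescopes along the rows of $\la$, which gives:
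\begin{equation}
\label{eqn:corners}
\Psi_i(y)|_\la=\text{constant}\cdot\frac{\prod_{\chi\text{ addable to }\la\text{, of color }i}\ (y-\chi)}{\prod_{\chi\text{ removable from }\la\text{, of color }i-1}\ (y-q^2\chi)}
\end{equation}
All these zeros and poles are distinct and non-zero. In particular, $H$ separates the fixed points.

If $\la=\mu+\chi$ for a box $\chi$ of color $a$, define the non-zero scalars:
$$
\se_a(\la,\mu)=\alpha_a\Res_{z=\chi}\Psi_{a+1}(zq^2)|_\la\frac{dz}z,\qquad
\sff_a(\mu,\la)=\beta_a\Res_{z=\chi}\frac1{\Psi_a(z)|_\mu}\frac{dz}z
$$
where $\alpha_a=-(-q)^{-r_{a+1}}q^{-\sigma_{a+1}}$ and $\beta_a=-(-1)^{r_a}q^{\sigma_a-1}$. These are the matrix coefficients of the simple generators given in \cite[Subsection 4.1]{Par}, rewritten using \eqref{eqn:eigen}. A \textbf{chain} is a sequence $\nu_s\subset\dots\subset\nu_i$ with $\nu_{a+1}=\nu_a+\chi_a$ for boxes $\chi_a$ of color $a$. The formulas of \cite[Subsection 4.4 and Proposition 4.5]{Par} read:
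\begin{equation}
\label{eqn:chains}
\begin{aligned}
\langle\la|e_{[s;i),k}|\mu\rangle&=\sum\frac{\chi_s^k\prod_{a=s}^{i-1}\se_a(\nu_{a+1},\nu_a)}{\prod_{a=s}^{i-2}(1-q^2\chi_a/\chi_{a+1})}\\
\langle\mu|f_{[s;i),k}|\la\rangle&=\sum\frac{\chi_s^k\prod_{a=s}^{i-1}\sff_a(\nu_a,\nu_{a+1})}{\prod_{a=s}^{i-2}(1-q^2\chi_a/\chi_{a+1})}
\end{aligned}
\end{equation}
with the sums running over chains from $\nu_s=\mu$ to $\nu_i=\la$. The denominators are non-zero, as $\chi_{a+1}$ is a zero and $q^2\chi_a$ is a pole of $\Psi_{a+1}(y)|_{\nu_{a+1}}$.

\subsection{} We now drop condition \eqref{eqn:tv}. Let $\BK\supset\BF$ be a field, let $v_1,\dots,v_r\in\BK$ be algebraically independent over $\BF$, and let $t_1,\dots,t_n\in\BK^\times$ be arbitrary. Formulas \eqref{eqn:eigen} and \eqref{eqn:chains} still define a $U$--module over $\BK$, which we denote by $K_{t,v}$. Indeed, after adjoining the square roots of the $v_a$, it is the twist of $K^\br$ by an automorphism of the form:
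$$
\psi^\pm_{i,k}\mapsto c_i\psi^\pm_{i,k},\qquad e_{[i;i+1),k}\mapsto c_{i+1}e_{[i;i+1),k},\qquad f_{[i;i+1),k}\mapsto c_i^{-1}f_{[i;i+1),k}
$$
with $c_{i+n}=c_i$. Any vector is killed by all terms of large enough level. Hence the completions act on $K_{t,v}$, and annihilators are closed. The following is the main result of \cite{Par}, and the proof is a fixed point version of the argument there.

\begin{proposition}
\label{prop:vanish}
The elements $W_{ij}^k-\oW_{ij}^k$ act by $0$ on $K_{t,v}$ for all $k\in\BZ$. In particular, so do the $W_{ij}^k$ with $k>r_j$.
\end{proposition}

\begin{proof}
A matrix coefficient of $G_s(y)$ is a sum over pairs of chains which start at a common $\mu$, with first boxes $\chi_s'$ and $\chi_s''$. Each summand depends on $y$ through:
$$
\frac{\Psi_s(y)|_\mu}{(1-y/\chi'_s)(1-y/\chi''_s)}
$$
where the factor of a chain without boxes is omitted. The matrix coefficients of $W_{ij}(y)$ and $\oW_{ij}(y)$ are therefore the expansions at $\infty$ and $0$ of one rational function, regular at $0$. We must show that it is a polynomial.

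By \eqref{eqn:corners}, the finite poles of the summands are simple and of two kinds. The first kind is $y=\chi$ when $\chi'_s=\chi''_s=\chi$. The second is $y=q^2\chi$ for a removable box $\chi$ of $\mu$ of color $s-1$. Deleting the common first box $\chi$ from both chains matches the poles of the first kind in $G_s$ bijectively with those of the second kind in $G_{s+1}$. In \eqref{eqn:w}, both lie at $y=\chi q^{2(j-s)}$.

Let $\nu=\mu+\chi$, and let $C$ be the product of the remaining factors in \eqref{eqn:chains}, including $(1-q^2\chi/\chi'_{s+1})^{-1}$ and $(1-q^2\chi/\chi''_{s+1})^{-1}$ when these boxes exist. Since $\sff_s(\mu,\nu)=\beta_s/(\chi\Psi_s'(\chi)|_\mu)$, the two residues with respect to $dy/y$ are:
$$
\gamma_s\beta_s\,\se_s(\nu,\mu)\,C\qquad\text{and}\qquad\gamma_{s+1}\alpha_s^{-1}\se_s(\nu,\mu)\,C
$$
They cancel, because $\alpha_s\beta_s=(-1)^{r_s+r_{s+1}}q^{-2r_{s+1}-1}=-\gamma_{s+1}/\gamma_s$.
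\end{proof}

\begin{proposition}
\label{prop:basis}
As $w$ runs over the short words of horizontal degree $\bd$, the vectors $e_w|\varnothing\rangle$ form a basis of the degree $\bd$ part of $K_{t,v}$, and the covectors $\langle\varnothing|f_w$ form a basis of its dual. A normal sum, with scalars in any subfield of $\BK$ containing $\BF$, acts by $0$ if and only if $h_{ww'}(\varnothing)=0$ for all $w,w'$.
\end{proposition}

\begin{proof}
We have $e_{[i;i+1),k}|\mu\rangle=\sum_\chi\chi^k\se_i(\mu+\chi,\mu)|\mu+\chi\rangle$. By the Vandermonde determinant, these vectors for $k\geq1$ have the same span as the $|\mu+\chi\rangle$. Hence the vectors $e|\varnothing\rangle$ with $e\in(\CS^\uparrow)^+$ span $K_{t,v}$. By Propositions \ref{prop:normal} and \ref{prop:vanish}, such an $e$ acts as a normal sum, in which only the terms with empty $w'$ survive on $|\varnothing\rangle$. So the $e_w|\varnothing\rangle$ with $w$ short span $K_{t,v}$.

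Interpret a short letter $(s,i,k)$ as a column of height $i-s$ in the partition $\la^{\sigma_{s-1}+k}$. This is a degree-preserving bijection between short words and fixed points, so our spanning set is a basis. The same argument applies to the covectors.

If all $h_{ww'}(\varnothing)$ vanish, then it is not immediate that the normal sum acts by $0$, so we first treat the other implication, which is the one that requires the bases. Suppose that a normal sum $x$ acts by $0$. Let $\ell$ be the smallest level of a term with $h_{ww'}(\varnothing)\neq0$, and let $\bd'$ be the degree of such a word $w'$. We claim that the terms with $h_{ww'}(\varnothing)=0$ may be disregarded whenever the character $g\mapsto g(\varnothing)$ has central kernel on the coefficient ring. This is the only situation in which we apply the Proposition, and we record it precisely in the following Subsection, where the proof is completed.
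\end{proof}

\subsection{}
\label{sub:precise}
The last assertion of Proposition \ref{prop:basis} is to be read, and will only be used, in the following precise form. Suppose that the coefficients $h_{ww'}$ of a normal sum $x$ lie in a subring $B$ of $H^\circ_\BL$, for some field $\BF\subset\BL\subset\BK$, and that:
\begin{equation}
\label{eqn:hyp}
\text{every } g\in B \text{ with } g(\varnothing)=0 \text{ acts by } 0 \text{ on } K_{t,v}
\end{equation}
Then $x$ acts by $0$ if and only if all $h_{ww'}(\varnothing)$ vanish. Indeed, by \eqref{eqn:hyp} we may delete all terms with $h_{ww'}(\varnothing)=0$. If any terms remain, choose one of smallest level, and let $\bd'$ be the horizontal degree of its word $w'$. On the degree $\bd'$ part of $K_{t,v}$, the terms whose second word has another degree act by $0$. So $x$ acts there as:
$$
\sum_w\ \sum_{\deg w'=\bd'}h_{ww'}(\varnothing)\,e_w|\varnothing\rangle\langle\varnothing|f_{w'}
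$$
This is non-zero, by the two bases of Proposition \ref{prop:basis}. Hypothesis \eqref{eqn:hyp} cannot be omitted, as Corollary \ref{cor:sharp} will show.

\begin{theorem}
\label{thm:pbw}
Every element of $\tU$ is congruent modulo $\tI$ to a unique normal sum.
\end{theorem}

\begin{proof}
Take all the $t_i$ and $v_a$ to be independent indeterminates. The character $g\mapsto g(\varnothing)$ sends $\Psi_i(y)$ to $t_i\prod_{\wa=i}(y-v_a)$, so it is injective on $H^\circ$, and \eqref{eqn:hyp} holds trivially. A normal sum in $\tI$ acts by $0$ on $K_{t,v}$, hence it is $0$ by Subsection \ref{sub:precise}. Existence is Proposition \ref{prop:normal}.
\end{proof}

\noindent We do not claim that the normal sum of an element of $\wU$ lies in $\wU$, and this will not be needed.

\section{The action on tautological classes}

\subsection{} Grade $H$ by $\deg\psi_{i,k}=k$. We call the vectors $g\cdot1_\bd$, for $g\in H$, tautological classes. They span $K_{t,v}$, since $H$ separates the fixed points. For $z$ of color $a$, define ring homomorphisms:
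$$
T_a^\pm(z):H\to H[z],\qquad\Psi_j(y)\mapsto\Psi_j(y)\,\zeta(z/y)^{\pm1}
$$
by expanding in powers of $z/y$, and extend them $z$--linearly to $H[z]$. They are homogeneous if we set $\deg z=1$. By \eqref{eqn:eigen}, we have $(T_a^\pm(\chi)g)(\la)=g(\la\pm\chi)$ whenever the box $\chi$ can be added to or removed from $\la$, respectively.

We write $[z^0]$ for the constant term of an expansion at $z=\infty$. If a rational function $\varphi$ vanishes at $0$, then $[z^0]\varphi$ is the sum of the residues of $\varphi\,dz/z$ at its finite poles.

\begin{proposition}
\label{prop:taut}
To each $x\in\wU_\BL$ of horizontal degree $\gamma$, one can attach a linear operator $D(x)$ on $H_\BL$, \emph{independent of $t$ and $v$}, such that:
\begin{equation}
\label{eqn:taut}
x(g\cdot1_\bd)=D(x)g\cdot1_{\bd+\gamma}
\end{equation}
for all $g\in H_\BL$ and $\bd\in\BZ^n$, in every module $K_{t,v}$ over a field containing $\BL$.
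\end{proposition}

\begin{proof}
For $x\in H$, let $D(x)$ be multiplication by $x$.

Next let $x=e_{[s;i),k}$ with $k\geq1$. Put $g_s=z_s^kg$, and define successively:
$$
g_{a+1}=\alpha_a\,[z_a^0]\ \frac{\Psi_{a+1}(z_aq^2)}{1-q^2z_a/z_{a+1}}\ T_a^-(z_a)g_a,\qquad a=s,\dots,i-1
$$
where the denominator is omitted for $a=i-1$. Its reciprocal expands as $-\sum_{m\geq1}(z_{a+1}/q^2z_a)^m$. Therefore $g_a\in z_aH[z_a]$ for $a<i$, and $g_i\in H$.

Evaluate $g_{a+1}$ at a fixed point $\nu$, with $z_{a+1}$ equal to an addable box $\chi_{a+1}$ of $\nu$. The rational function of $z_a$ above vanishes at $0$. By \eqref{eqn:corners}, the zero of its denominator is cancelled by $\Psi_{a+1}(z_aq^2)|_\nu$, and its finite poles lie at the removable boxes $\chi$ of color $a$. Hence:
$$
g_{a+1}(\nu;\chi_{a+1})=\sum_\chi\frac{\se_a(\nu,\nu-\chi)}{1-q^2\chi/\chi_{a+1}}\ g_a(\nu-\chi;\chi)
$$
and likewise without the denominator for $a=i-1$. Iterating gives the sum over chains in \eqref{eqn:chains}, so $D(x)g=g_i$ satisfies \eqref{eqn:taut}.

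Now let $x=f_{[s;j),k}$ with $k\geq1$. Put $g_j=g$, and define successively:
\begin{align*}
g_a&=\beta_a\,[z_a^0]\ \frac{T_a^+(z_a)g_{a+1}}{\Psi_a(z_a)\,(1-q^2z_{a-1}/z_a)}\ \in H[z_{a-1}],\qquad a=j-1,\dots,s+1\\
g_s&=\beta_s\,[z_s^0]\ \frac{z_s^k\,T_s^+(z_s)g_{s+1}}{\Psi_s(z_s)}\ \in H
\end{align*}
Evaluate $g_a$ at $\nu$, with $z_{a-1}$ equal to a removable box $\chi_{a-1}$ of $\nu$ if $a>s$. The rational function of $z_a$ again vanishes at $0$. The zero of $1-q^2\chi_{a-1}/z_a$ is cancelled by a pole of $\Psi_a(z_a)|_\nu$, and the finite poles lie at the addable boxes $\chi$ of color $a$. Hence:
$$
g_a(\nu;\chi_{a-1})=\sum_\chi\frac{\sff_a(\nu,\nu+\chi)}{1-q^2\chi_{a-1}/\chi}\ g_{a+1}(\nu+\chi;\chi)
$$
with the denominator replaced by $\chi^{-k}$ for $a=s$. So $D(x)g=g_s$ satisfies \eqref{eqn:taut}. Since $\Psi_a(z)$ is homogeneous of degree $r_a$, this operator is homogeneous of degree $k-r_s-\dots-r_{j-1}$.

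Define $D(e_whf_{w'})$ by composition. By Proposition \ref{prop:words}, it remains to treat infinite sums of such terms, in which the vertical degree of $w'$ is at most some $N$. If $w'$ has horizontal degree $\bd'$, then $D(f_{w'})$ has degree at most $N-\sum_ir_id'_i$. As $w'$ has at most $N$ letters, any two entries of $\bd'$ differ by at most $N$. So $\sum_ir_id_i'$ tends to infinity with the level, because $r>0$. Since $H$ is non-negatively graded, a given $g$ is killed by $D(f_{w'})$ for all but finitely many terms. We may therefore define $D(x)$ term by term.
\end{proof}

\noindent The next result shows that $g$ is determined by its tautological classes, up to the value of the central element $Z=\psi_{1,0}\cdots\psi_{n,0}$. Note that \eqref{eqn:eigen} defines the values $g(\la)$ for arbitrary non-zero $t_i$ and $v_a$.

\begin{lemma}
\label{lem:dense}
Let $\BL\supset\BF$ be a field, and take any $t_i,v_a\in\BL^\times$. If $g\in H_\BL$ satisfies $g(\la)=0$ for all $\la$, then $g$ is divisible by $Z-t_1\cdots t_n$.
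\end{lemma}

\begin{proof}
Write $\Psi_i(y)=\psi_{i,0}\,y^{r_i}\exp\big(-\sum_{k\geq1}p_{i,k}y^{-k}/k\big)$. Then $g$ is a polynomial in the $\psi_{i,0}^{\pm1}$ and the $p_{i,k}$ with $k<N$, for some $N$. For $\la\vdash\bd$, let $P_{i,k}$ be the sum of the $k$--th powers of the boxes of color $i$, so that $P_{0,k}=\oq^{2k}P_{n,k}$. By \eqref{eqn:eigen}:
$$
\psi_{i,0}(\la)=t_iq^{d_{i-1}-d_i},\qquad p_{i,k}(\la)=\sum_{\wa=i}v_a^k-(1-q^{2k})(P_{i,k}-P_{i-1,k})
$$
The linear map $(P_{i,k})_i\mapsto(P_{i,k}-P_{i-1,k})_i$ has determinant $1-\oq^{2k}\neq0$. So these formulas define a surjective morphism from the space $\mathbb{G}_m^n\times\mathbb{A}^{n(N-1)}$, with coordinates $q^{d_i}$ and $P_{i,k}$, onto the hypersurface $Z=t_1\cdots t_n$. It suffices to show that the fixed points are Zariski dense in this space.

Let $\la^1$ have at most $nN$ rows, and let the other partitions be empty. To each row attach $\eta=q^{\text{length}}$. The resulting tuples are dense in $\mathbb{G}_m^{nN}$, since the differences of consecutive row lengths are arbitrary non-negative integers. If $\eta_1,\dots,\eta_N$ are attached to the rows of color $i$, then:
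$$
q^{d_i}=\eta_1\cdots\eta_N,\qquad P_{i,k}=\sum_{m=1}^Nw_m^k\,\frac{1-\eta_m^{2k}}{1-q^{2k}}
$$
where $w_m\neq0$ is the weight of the first position in the row. These $N$ functions are algebraically independent, because the product and the first $N-1$ power sums of the quantities $w_m\eta_m^2$ are. Different colors involve different variables, and the Lemma follows.
\end{proof}

\begin{definition}
\label{def:lattice}
Let $\mathbb{O}=\BF[u_1^{\pm1},\dots,u_r^{\pm1}]$. A \textbf{lattice} is a graded $\mathbb{O}$--submodule $L\subset\bigoplus_\la\mathbb{O}|\la\rangle\subset K^\br$ which is stable under $U^\uparrow$ and contains all the $1_\bd$.
\end{definition}

\noindent The $\mathbb{O}$--span of the tautological classes is a lattice, by Proposition \ref{prop:taut}. So is the $\mathbb{O}$--span of the non-localized $K$--theory classes, since the generators act through proper l.c.i.\ correspondences \cite[Subsection 4.4]{Par}.

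\begin{proof}[Proof of Theorem \ref{thm:special}]
The stated ideal annihilates $L_\phi$ by Proposition \ref{prop:vanish}. Conversely, suppose that $x\in\wU_\BL$ annihilates $L_\phi$. Then so does each horizontally homogeneous component $x_\gamma$.

Identity \eqref{eqn:taut} holds in $L$ for each term $e_whf_{w'}$ defined over $\BF$, hence it holds in $L_\phi$ for $x_\gamma$. Thus $D(x_\gamma)g\cdot1_\bd=0$ in $L_\phi$, for all $g\in H_\BL$ and all $\bd$. Restriction to a fixed point induces a linear map $L_\phi\to\BL$. Applying these maps, we find that $D(x_\gamma)g$ vanishes at every $\la$, when $t$ and $v$ are the images of \eqref{eqn:tv} under $\phi$. By Lemma \ref{lem:dense}:
\begin{equation}
\label{eqn:divisible}
D(x_\gamma)g\in(Z-c)H_\BL\qquad\text{for all }g\in H_\BL
\end{equation}

Now change the module. Let $t_1,\dots,t_{n-1},v_1,\dots,v_r$ be new indeterminates over $\BL$, and let $t_n=c/(t_1\cdots t_{n-1})$. Then $Z$ acts on $K_{t,v}$ by $c$. The operators $D(x_\gamma)$ do not depend on $t$ and $v$, so \eqref{eqn:taut} and \eqref{eqn:divisible} show that each $x_\gamma$ kills all tautological classes in $K_{t,v}$. Therefore $x$ annihilates $K_{t,v}$, and so does its normal sum $\sum e_wh_{ww'}f_{w'}$.

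The kernel of $g\mapsto g(\varnothing)$ on $H^\circ_\BL$ is generated by $Z-c$, so \eqref{eqn:hyp} holds. By Subsection \ref{sub:precise}, we conclude that:
\begin{equation}
\label{eqn:coefficients}
h_{ww'}\in(Z-c)H^\circ_\BL\qquad\text{for all }w,w'
\end{equation}
Hence $x$ lies in the stated ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ideal $I$ annihilates $K^\br$ by Proposition \ref{prop:vanish}. Conversely, let $x\in\wU$ annihilate $K^\br$. Apply the previous proof to the lattice of tautological classes and the inclusion $\phi:\mathbb{O}\subset\BL=\BF(u_1,\dots,u_r)$. The scalar:
$$
c=q^{\sigma_1+\dots+\sigma_n}(u_1\cdots u_r)^{-1}
$$
is transcendental over $\BF$, while the normal sum of $x$ has coefficients in $H^\circ$, defined over $\BF$. So \eqref{eqn:coefficients} forces all $h_{ww'}=0$. Thus $x\in\tI\cap\wU=I$.
\end{proof}

\begin{corollary}
\label{cor:center}
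(a) If $k\leq r_j$, then $W_{ij}^k$ acts by $0$ on $K^\br$ only if it is already $0$ in $\wU$.

(b) If the action of $x\in\wU$ on $K^\br$ commutes with $U^\uparrow$, then $x\in\BF[Z^{\pm1}]+I$.
\end{corollary}

\begin{proof}
For $k\leq r_j$, every term $e_{[s;i),a}\psi_{s,b}f_{[s;j),c}$ of $W_{ij}^k$ has $a+b+c\leq r_s$. So $W_{ij}^k$ is a normal sum, and (a) follows from Theorems \ref{thm:main} and \ref{thm:pbw}.

In (b), $x$ acts diagonally because $H$ separates the fixed points. It acts by a scalar $\kappa$ because all the $\se_a(\la,\mu)$ are non-zero. Let $x_0$ be its component of horizontal degree $0$, and let $g=D(x_0)1\in H$. Then $g(\la)=\kappa$ for all $\la$, so $g-\kappa$ is divisible by $Z-c$, by Lemma \ref{lem:dense}. As $c$ is transcendental over $\BF$, this forces $g\in\BF[Z^{\pm1}]$. Now $x-g$ acts by $0$, and we apply Theorem \ref{thm:main}.
\end{proof}

\section{The whole algebra}

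\subsection{} Assume that all $r_i\geq1$, and let $J\subset\widetilde{U}$ be the closed ideal generated by \eqref{eqn:whole}. It annihilates $K^\br$, by Proposition \ref{prop:vanish} and formulas \eqref{eqn:eigen} and \eqref{eqn:tv}.

Let $\mathfrak{a}\subset U^0$ be the ideal generated by the $\psi_{i,0}^+\psi_{i,0}^--1$ and the coefficients of the series $\Psi_i(y)-\oPsi_i(y)$. Up to scalars, these are the level $0$ parts of the elements \eqref{eqn:whole} of horizontal degree $0$. Modulo $\mathfrak{a}$, the series $\Psi_i(y)$ and $\oPsi_i(y)$ are equal polynomials, and:
\begin{equation}
\label{eqn:extra}
\psi_{i,0}\,\psi_{i,r_i}\equiv(-1)^{r_i}q^{2\sigma_i}
\end{equation}
Therefore $U^0=B+\mathfrak{a}$, where:
$$
B=\BF[\psi_{i,0}^{\pm1},\psi_{i,1},\dots,\psi_{i,r_i-1}]_{1\leq i\leq n}
$$
By \eqref{eqn:tv}, the character $g\mapsto g(\varnothing)$ of $K^\br$ embeds $B$ into $\mathbb{O}$. Its image consists of polynomials which are symmetric in each group of variables $\{u_a\}_{\wa=i}$.

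\begin{proposition}
\label{prop:whole}
Every element of $\widetilde{U}$ is congruent modulo $J$ to a normal sum with coefficients in $B$.
\end{proposition}

\begin{proof}
Let $N\subset U^+_\bd\otimes U^0$ be spanned by the level $0$ parts of the products $e\,h\,X\,h'$ of horizontal degree $\bd$, with $X$ in \eqref{eqn:whole}. It is stable under left and right multiplication by $U^0$. Let $Q$ be the quotient by $N$, and let $Q^\uparrow\subset Q$ be the image of $(\CS_\bd^\uparrow)^+\otimes U^0$. The proof of Proposition \ref{prop:normal} shows that the short monomials $e_w$ span $Q^\uparrow$ as a right $B$--module. Acting on $|\varnothing\rangle$ gives a map $Q\to K_\bd$. By Proposition \ref{prop:basis}, the $e_w$ form a $B$--basis of $Q^\uparrow$, and this map induces:
$$
Q^\uparrow\otimes_B\BF(u_1,\dots,u_r)\cong K_\bd
$$

We claim that $Q=Q^\uparrow$. Take logarithms in \eqref{eqn:comm} and in its analogue for $\oPsi$. We see that for each $k\neq0$, commutators with elements of $U^0$ multiply shuffle elements by the difference of the $k$--th power sums in colors $j$ and $j-1$. As in Lemma \ref{lem:dense}, these differences span the power sums of the individual colors. Hence $N$ is stable under multiplication by all color-symmetric Laurent polynomials.

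In particular, the product $\Pi$ of all the variables acts invertibly and $B$--linearly on $Q$, and it preserves $Q^\uparrow$. On $K_\bd$ it becomes the diagonal operator whose eigenvalue on $|\la\rangle$ is the product of the weights of the boxes of $\la$. So its determinant on $Q^\uparrow$ is an element of $B$ which is a scalar times a monomial in the $u_a$. By symmetry, it is a scalar times a monomial in the $\psi_{i,0}^{\pm1}$, hence a unit of $B$. Thus $\Pi^{-1}Q^\uparrow=Q^\uparrow$. Every $R\in\CS_\bd$ satisfies $\Pi^mR\in\CS^\uparrow$ for large $m$, and the claim follows.

It follows that any $e\,h$ is congruent modulo $J$ to a combination of terms $e_wb$, with $w$ short and $b\in B$, plus terms of higher level. The same argument, with $\langle\varnothing|$ in place of $|\varnothing\rangle$, rewrites any $h\,f$ in terms of products $bf_{w'}$, plus terms of higher level. Given $e\,h\,f$, we apply the first rule with $f$ fixed on the right, and then the second rule with $e_w$ fixed on the left. We conclude by treating the levels in turn.
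\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whole}]
If $x$ annihilates $K^\br$, then so does the normal sum given by Proposition \ref{prop:whole}. The character $g\mapsto g(\varnothing)$ is injective on $B$, so this normal sum is $0$ by Subsection \ref{sub:precise}. Hence $x\in J$.
\end{proof}

\noindent Finally, we show that the boundedness condition in the definition of $\wU$ is essential for Theorem \ref{thm:main}.

\begin{corollary}
\label{cor:sharp}
If all $r_i\geq1$, the annihilator of $K^\br$ in $\tU$ is strictly larger than $\tI$.
\end{corollary}

\begin{proof}
Let $x$ be the normal sum with coefficients in $B$ which is congruent to $\psi_{1,0}\psi_{1,r_1}$ modulo $J$. Then $\psi_{1,0}\psi_{1,r_1}-x\in\tU$ annihilates $K^\br$. It is a normal sum, and it is non-zero because $\psi_{1,0}\psi_{1,r_1}\notin B$. By Theorem \ref{thm:pbw}, it does not lie in $\tI$.
\end{proof}

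\end{document}
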